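\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\widehat f_T}
\newcommand{\jh}{\widehat\jmath}
\newcommand{\F}{\mathcal F}
\allowdisplaybreaks

\begin{document}

\title[]{A short proof of the oracle inequality for adaptive deep learning of nonlinear time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurisu, Fukami and Koike proved an oracle inequality for sparse-penalized deep neural network (DNN) estimators in a regression model with nonstationary $\beta$-mixing covariates and martingale difference errors. We give a short, self-contained proof of it. We first bound the risk of a function selected from a finite list, using one elementary exponential inequality twice: at lag one for the errors, and at a lag of order $\log T$ for the covariates. We then obtain a suitable list by rounding the parameters of a network. No coupling, symmetrization, peeling, Bernstein-type or self-normalized inequality, or external entropy bound is needed. The proof covers every Lipschitz activation function, replaces the leading constant $6$ by any number greater than $1$, and gives the bound for non-penalized estimators at the same time.
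\end{abstract}

\maketitle

\section{Introduction}

Convergence rates of deep neural network (DNN) estimators are usually derived from an approximation theorem and an oracle inequality. For independent observations, \cite{Sc20} proved such an inequality under a sparsity constraint, and \cite{OhKi22} proved one under a sparse penalty, which makes the estimator adaptive. \cite{KFK25}, hereafter KFK, extended both to nonstationary time series. Their main result is the inequality for the penalized estimator (Theorem 3.2 there), from which they deduce their adaptive rates for nonlinear autoregressive models.

The proof in KFK is long. The network class is peeled according to the size of the penalty. On each slice, blocks of the data and of a second sample are coupled with independent blocks. The resulting sums are controlled by the self-normalized inequalities of \cite{deKlLa04}, which for asymmetric errors are combined with a continuous-time result of \cite{BJY86}. The entropy of the slices is taken from \cite{OhKi22}. Related inequalities have since been obtained in other settings. \cite{KeWa24} treat the penalized estimator for Lipschitz losses and stationary strongly mixing data. \cite{AlKe24} treat a Gibbs estimator for stationary Markov chains, starting from a Bernstein inequality for such chains. \cite{BrNa26} study weighted risk minimization under nonstationarity by coupling blocks. We know of no other proof of the theorem of KFK under its original assumptions.

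The purpose of this paper is to prove that theorem from first principles. There are three points to the argument.

First, errors and covariates are handled by the same inequality (Lemma \ref{lem:select}). Suppose that adapted variables $Z_{t,j}$ have exponential moment at most one given the past up to time $t-a$, and that $\sum_je^{-\ell_j}\le1$. Then
\[
\E\Big[\sum_{t=1}^TZ_{t,\jh}\Big]\le a\E[\ell_{\jh}]\qquad\text{for every random index }\jh .
\]
This follows from the tower property and $x\le e^x-1$. The right-hand side involves only the weight of the selected index, so the penalty absorbs it and there is nothing to peel.

Second, we never pass to independent variables. Conditioning at lag $a$ introduces a bias, which we bound by a single random variable common to all $j$. It is therefore unaffected by the selection, and the definition of the $\beta$-mixing coefficient bounds its mean (Lemma \ref{lem:beta}).

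Third, we construct the list of functions and the weights $\ell_j$ by rounding network parameters and counting (Lemma \ref{lem:code}). Either the parameters below the threshold of the penalty can be deleted at little cost, or the network is so dense that the penalty already pays for all its parameters.

Most of these devices have a history. Weights with $\sum_je^{-\ell_j}\le1$ on discretized networks come from the complexity regularization of \cite{Ba91}; see \cite{MoMa96} and \cite{BCV01} for penalized least squares with dependent data. Our treatment of the errors is the finite-class bound for the martingale offset complexity of \cite{ZSM22}, which builds on \cite{LRS15}. \cite{ZiTu22} pair that complexity with a one-sided comparison of empirical and population norms, as we do. Splitting time into residue classes and conditioning at a lag is used for mixing data by \cite{AgDu13} and \cite{ACN25}; see also \cite{CMS24}. In this respect \cite{ACN25} is the closest work. It assumes stationarity and an almost sure bound on the bias, and obtains rates of order $T^{-1/2}$ up to logarithms. What we add is a multiplicative form of this argument with a random bias, which gives the fast rate under nonstationary $\beta$-mixing, and the sparse--dense alternative above.

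Section \ref{sec:setting} describes the model. Section \ref{sec:main} states the two theorems and compares them with those of KFK, and Section \ref{sec:conclusion} concludes. Appendix \ref{app:proofs} deduces the theorems from two lemmas, which are proved in Appendix \ref{app:aux}. Appendix \ref{app:tools} proves the four elementary facts used there. No result from the cited works is used without proof.

\subsection{Notations}
We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, and $\|f\|_\infty=\sup_{x\in[0,1]^d}|f(x)|$. For a vector or matrix $W$, the symbols $|W|$, $|W|_\infty$ and $|W|_0$ denote the Euclidean (Frobenius) norm, the largest absolute entry and the number of nonzero entries.

\section{Settings}\label{sec:setting}

On a filtered probability space $(\Omega,\mathcal G,\{\mathcal G_t\}_{t\ge0},\Prob)$, we observe
\begin{equation}\label{model}
Y_t=m(X_t)+\eta(X_t)v_t,\qquad t=1,\dots,T,
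\end{equation}
together with the covariates $X_t\in\mathbb R^d$. Here $T\ge3$, the sequence $(X_t,v_t)$ is adapted, and $C_\eta:=\|\eta\|_\infty<\infty$. The target is $f_0:=m\mathbf 1_{[0,1]^d}$. The choice $X_t=(Y_{t-1},\dots,Y_{t-d})'$ gives nonlinear AR-ARCH models, and including $t/T$ among the covariates gives their time-varying versions.

\section{Main results}\label{sec:main}

For sub-$\sigma$-fields $\mathcal A$ and $\mathcal B$ of $\mathcal G$, let
\[
\beta(\mathcal A,\mathcal B):=\sup\frac12\sum_{j,i}|\Prob(A_j\cap B_i)-\Prob(A_j)\Prob(B_i)|,
\]
with the supremum over finite partitions $\{A_j\}\subset\mathcal A$ and $\{B_i\}\subset\mathcal B$ of $\Omega$. Put
\[
\beta(a):=\max_{1\le r\le T-a}\beta\big(\sigma(X_1,\dots,X_r),\sigma(X_{r+a},\dots,X_T)\big)
\]
for $1\le a<T$, and $\beta(a):=0$ for $a\ge T$. We work under Assumption 3.1 of KFK.

\begin{assumption}\label{ass}
\begin{itemize}
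\item[(i)] For some $K>0$ and all $t$, we have $\E[v_t\mid\mathcal G_{t-1}]=0$, $\E[v_t^2\mid\mathcal G_{t-1}]=1$ and $\E[\exp(v_t^2/K^2)\mid\mathcal G_{t-1}]\le2$.
\item[(ii)] For some $C_{1,\beta},C_{2,\beta}>0$ and all $a\ge1$, we have $\beta(a)\le C_{1,\beta}\exp(-C_{2,\beta}a)$.
\item[(iii)] Each $X_t$ is $\mathcal G_{t-1}$-measurable.
\end{itemize}
\end{assumption}

Stationarity is not assumed, and only the covariates are required to be mixing.

\subsection{Deep neural networks}

Fix a Lipschitz function $\sigma:\mathbb R\to\mathbb R$, acting coordinatewise on vectors. Let $C_\sigma\ge1$ bound both its Lipschitz constant and $|\sigma(0)|$. A network of depth $l\ge1$ is a map
\[
f=A_{l+1}\circ\sigma\circ A_l\circ\dots\circ\sigma\circ A_1,\qquad A_k:\mathbb R^{p_{k-1}}\to\mathbb R^{p_k},\quad A_k(x)=W_kx+\mathbf b_k,
\]
with $p_0=d$ and $p_{l+1}=1$. Its width is $\max_{1\le k\le l}p_k$, and the vector $\theta(f)$ lists the entries of all $W_k$ and $\mathbf b_k$. A network is always understood to come with its parameters.

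The class $\F_\sigma(L,N,B,F)$ consists of the functions $f\mathbf 1_{[0,1]^d}$ where $f$ is a network of depth at most $L$ and width at most $N$, with $|\theta(f)|_\infty\le B$ and $\|f\|_\infty\le F$. Its subclass $\F_\sigma(L,N,B,F,S)$ is defined by $|\theta(f)|_0\le S$, where $S>0$. As in KFK, $d$ and $\sigma$ are fixed throughout. Constants may depend on $d$ and $C_\sigma$ without mention; Remark \ref{rem:fixed} shows that this cannot be avoided.

\subsection{Non-penalized DNN estimator}

An estimator $\fh$ is a jointly measurable function of the data and of $x\in\mathbb R^d$. Let $\{X_t^*\}$ be a copy of $\{X_t\}$ independent of the data, and let $\Pi$ be the average of the laws of $X_1,\dots,X_T$. The generalization error is
\[
R(\fh,f_0):=\E\Big[\frac1T\sum_{t=1}^T\big(\fh(X^*_t)-f_0(X^*_t)\big)^2\Big]=\E\Big[\int(\fh-f_0)^2\,d\Pi\Big].
\]
The empirical risk, and the optimization error over a class $\F$, are
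\[
Q_T(f):=\frac1T\sum_{t=1}^T(Y_t-f(X_t))^2,\qquad \Psi^\F_T(\fh):=\E\Big[Q_T(\fh)-\inf_{f\in\F}Q_T(f)\Big].
\]
The following is Theorem 3.1 of KFK.

\begin{theorem}\label{thm:np}
In the model \eqref{model}, let Assumption \ref{ass} hold and let $\|f_0\|_\infty\le F$ with $F\ge1$. Let $\fh$ be an estimator with values in $\F=\F_\sigma(L,N,B,F,S)$, where $B\ge1$. Then, for every $\rho>1$,
\[
R(\fh,f_0)\le\rho\Big(\Psi_T^\F(\fh)+\inf_{f\in\F}R(f,f_0)\Big)+CF^2\,\frac{S(L+1)\log\big((L+1)(N+1)BT\big)\log T}{T},
\]
where $C$ depends only on $(C_\eta,C_{1,\beta},C_{2,\beta},K,\rho)$.
\end{theorem}

\subsection{Sparse-penalized DNN estimator}

Given $\lambda_T,\tau_T>0$, let $\pi_{\lambda_T,\tau_T}:\mathbb R\to[0,\infty)$ vanish at $0$, be nondecreasing in $|\theta|$, and equal $\lambda_T$ for $|\theta|>\tau_T$. The clipped $L_1$ penalty $\lambda_T(|\theta|/\tau_T\wedge1)$ is an example. Set
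\begin{gather*}
J_T(f):=\sum_i\pi_{\lambda_T,\tau_T}(\theta_i(f)),\qquad \bar Q_T(f):=Q_T(f)+J_T(f),\\
\bar\Psi^\F_T(\fh):=\E\Big[\bar Q_T(\fh)-\inf_{f\in\F}\bar Q_T(f)\Big].
\end{gather*}

\begin{theorem}\label{thm:sp}
In the model \eqref{model}, let Assumption \ref{ass} hold and let $\|f_0\|_\infty\le F$ with $F\ge1$. Let $\fh$ be an estimator with values in $\F=\F_\sigma(L_T,N_T,B_T,F)$. Suppose that
\begin{gather*}
L_T\le C_L\log^{\nu_0}T,\qquad N_T\le C_NT^{\nu_1},\qquad 1\le B_T\le C_BT^{\nu_2},\\
\lambda_T=\frac{F^2\iota_\lambda(T)\log^{2+\nu_0}T}{T},\qquad \tau_T(L_T+1)\big((N_T+1)B_T\big)^{L_T+1}\le\frac{C_\tau}{T},
\end{gather*}
where $C_L,C_N,C_B,C_\tau,\nu_0,\nu_1,\nu_2$ are positive constants and $\iota_\lambda(x)\to\infty$ as $x\to\infty$. Then, for every $\rho>1$,
\[
R(\fh,f_0)\le\rho\Big(\bar\Psi_T^\F(\fh)+\inf_{f\in\F}\big(R(f,f_0)+J_T(f)\big)\Big)+CF^2\,\frac{\log T}{T},
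\]
where $C$ depends only on $(C_\eta,C_{1,\beta},C_{2,\beta},C_L,C_N,C_B,C_\tau,\nu_0,\nu_1,\nu_2,K,\iota_\lambda,\rho)$.
\end{theorem}

Theorem 3.2 of KFK is the case $\rho=6$, stated under the further conditions that $\iota_\lambda$ is strictly increasing and $\iota_\lambda(x)/\log x\to\infty$. Their upper bounds for autoregressive models use only the statement of that theorem, so the present proof can be substituted there without other changes.

\begin{remark}[The roles of $d$ and $\sigma$]\label{rem:fixed}
The constant $C$ cannot be uniform in $d$ or in $\sigma$. Take $m=\eta=0$, $L_T=N_T=B_T=F=1$ and $\iota_\lambda(x)=\log^2x$. For a network with at most two nonzero parameters, the bound is then at most $\rho(\E[Q_T(\fh)]+2\lambda_T)+C(\log T)/T$.

Let $\sigma(x)=x\vee0$, $d=2^T$, and let the $X_t$ be i.i.d.\ uniform on $\{0,1\}^d$. With probability at least $1/2$, some coordinate $i$ vanishes at all sample points. Taking $\fh(x)=\sigma(x_i)$ for the first such $i$, and $\fh=0$ if there is none, gives $Q_T(\fh)=0$ and $R(\fh,f_0)\ge1/4$.

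Next let $d=1$, $\sigma(x)=\sin(\pi T^Tx)$, and let the $X_t$ be i.i.d.\ uniform on $[0,1]$. By the pigeonhole principle, some integer $1\le q\le T^T$ brings every $qX_t$ within $1/T$ of an integer. For the least such $q$, the network $\fh(x)=\sigma(qx/T^T)$ has $Q_T(\fh)\le\pi^2/T^2$ and $R(\fh,f_0)=1/2$. In both examples a uniform $C$ would make the bound tend to zero.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

We have reduced both generalization error bounds of KFK to a risk bound for finite lists of functions and a deterministic rounding lemma. The former does not involve networks and holds for any mixing rate. To treat another architecture or penalty, one therefore needs only a finite approximating list whose weights are dominated by the penalty.

\appendix

\section{Proofs for Section \ref{sec:main}}\label{app:proofs}

Call a measurable function $f$ \emph{admissible} if it vanishes outside $[0,1]^d$ and $\|f\|_\infty\le F$. For such $f$ and $h=f-f_0$, expanding the squares gives
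\begin{equation}\label{eq:loss}
Q_T(f)-Q_T(f_0)=\frac1T\sum_{t=1}^T\big\{h(X_t)^2-2h(X_t)\eta(X_t)v_t\big\}.
\end{equation}
Thus all differences of empirical risks below are integrable, and $\E[Q_T(f)-Q_T(f_0)]=R(f,f_0)$ for nonrandom $f$.

A \emph{code} is a finite list of pairs $(g_j,\ell_j)$ in which the $g_j$ are admissible and the real numbers $\ell_j$ satisfy $\sum_je^{-\ell_j}\le1$. Both theorems follow from the next two lemmas.

\begin{lemma}\label{lem:risk}
Let Assumption \ref{ass}(i) and (iii) hold, and let $\|f_0\|_\infty\le F$. Let $\fh$ be an admissible estimator, $(g_j,\ell_j)$ a code, and $\jh$ a data-dependent index with $\|\fh-g_{\jh}\|_\infty\le\delta$. Put $V:=F^2\vee C_\eta^2K^2$. Then, for every integer $a\ge1$ and every $\eps\in(0,1)$,
\[
(1-\eps)^2R(\fh,f_0)\le\E[Q_T(\fh)-Q_T(f_0)]+\frac{4V(a+1)}{\eps T}\E[\ell_{\jh}]+4F^2\beta(a)+(8F+2C_\eta)\delta.
\]
\end{lemma}

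\begin{lemma}\label{lem:code}
Let $L,N\ge1$ be integers, $B\ge1$ and $0<\tau\le1/(2C_\sigma)$. Put
\[
\Lambda:=(L+1)\big((N+1)B\big)^{L+1},\qquad s_\tau(f):=\#\{i:|\theta_i(f)|>\tau\}.
\]
There is a code, with all $g_j$ continuous on $[0,1]^d$, such that every $f\in\F_\sigma(L,N,B,F)$ satisfies
\[
\|f-g_j\|_\infty\le c\Lambda\tau\quad\text{and}\quad\ell_j\le1+c\,s_\tau(f)\log(\Lambda/\tau)
\]
for some $j$. The constant $c$ depends only on $d$ and $C_\sigma$.
\end{lemma}

We first combine the lemmas. In either theorem, replacing the bounds on depth and width by their integer parts leaves the class unchanged, so we assume that they are integers. Let $C_\tau\ge1$ and $T\ge2C_\sigma C_\tau$, and set
\[
\tau:=\frac{C_\tau}{T\Lambda},\qquad\Gamma:=(L+1)\log\big((L+1)(N+1)BT\big).
\]
Then $\tau\le1/(2C_\sigma)$ and $\log(\Lambda/\tau)\le\log(T\Lambda^2)\le2\Gamma$.

Let $\fh$ take values in $\F_\sigma(L,N,B,F)$, and let $\widehat s$ be any random variable with $\widehat s\ge s_\tau(\fh)$. In the code of Lemma \ref{lem:code}, let $\jh$ be the first index that minimizes $\ell_j$ subject to $\|\fh-g_j\|_\infty\le cC_\tau/T$. It is measurable because these functions are continuous on $[0,1]^d$, and $\ell_{\jh}\le1+2c\Gamma\widehat s$.

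Apply Lemma \ref{lem:risk} with $(1-\eps)^2=1/\rho$ and $a=\lceil C_{2,\beta}^{-1}\log T\rceil$, so that $\beta(a)\le C_{1,\beta}/T$. Since $F\ge1$ and $\log T\ge1$, we obtain, for every nonrandom $f\in\F_\sigma(L,N,B,F)$,
\begin{equation}\label{eq:master}
\frac1\rho R(\fh,f_0)\le\E[Q_T(\fh)-Q_T(f)]+R(f,f_0)+C_1F^2\frac{\log T}{T}\big(1+\Gamma\E[\widehat s\,]\big),
\end{equation}
where $C_1$ depends only on $(C_\eta,C_{1,\beta},C_{2,\beta},K,C_\tau,\rho)$.

\subsection{Proof of Theorem \ref{thm:np}}
If $S<1$, then $\F=\{0\}$ and there is nothing to prove. Let $S\ge1$. For $T\ge2C_\sigma$, use \eqref{eq:master} with $C_\tau=1$ and $\widehat s=S$, bound its first term by $\Psi_T^\F(\fh)$, and take the infimum over $f\in\F$. For $T<2C_\sigma$, the claim holds with $C\ge8C_\sigma$ because $R(\fh,f_0)\le4F^2$. \qed

\subsection{Proof of Theorem \ref{thm:sp}}
We may assume $C_\tau\ge1$. Take $(L,N,B)=(L_T,N_T,B_T)$. The growth conditions give $\Gamma\le C_2\log^{1+\nu_0}T$, with $C_2$ depending only on $(C_L,C_N,C_B,\nu_0,\nu_1,\nu_2)$. Choose $T_0\ge2C_\sigma C_\tau$ such that $\iota_\lambda(T)\ge C_1C_2$ for $T\ge T_0$. For $T<T_0$, the claim holds with $C\ge4T_0$.

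Let $T\ge T_0$, so that $C_1F^2\Gamma(\log T)/T\le\lambda_T$. Since $\tau_T\le\tau$, we have $J_T(\fh)\ge\lambda_Ts_\tau(\fh)$, and we may take $\widehat s=J_T(\fh)/\lambda_T$ in \eqref{eq:master}. For every $f\in\F$, this gives
\begin{align*}
\frac1\rho R(\fh,f_0)&\le\E[Q_T(\fh)+J_T(\fh)-Q_T(f)]+R(f,f_0)+C_1F^2\frac{\log T}{T}\\
&\le\bar\Psi_T^\F(\fh)+J_T(f)+R(f,f_0)+C_1F^2\frac{\log T}{T}.
\end{align*}
Taking the infimum over $f$ completes the proof. \qed

\begin{remark}[Other mixing rates]
The mixing rate entered only through the choice of $a$. Consider Theorem \ref{thm:np} with $1\le S\le T/\Gamma$. If $\beta(a)\le C_\beta a^{-\alpha}$, then $a=\lceil(T/(S\Gamma))^{1/(\alpha+1)}\rceil$ gives a remainder of order $F^2(S\Gamma/T)^{\alpha/(\alpha+1)}$, which recovers the bound of KFK under polynomial mixing. If the $X_t$ are independent, then $a=1$ gives a remainder of order $F^2S\Gamma/T$, without the factor $\log T$.
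\end{remark}

\section{Auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:risk}}
Put
\[
u:=\frac{\eps}{4V},\qquad h_j:=g_j-f_0,\qquad U_{t,j}:=h_j(X_t)^2\in[0,4F^2],\qquad \widehat R:=\E\Big[\frac1T\sum_{t=1}^TU_{t,\jh}\Big].
\]

\underline{Step 1} (Bounding the expected empirical error) The variable $w=2uKh_j(X_t)\eta(X_t)$ is bounded and $\mathcal G_{t-1}$-measurable, and $w^2\le4u^2VU_{t,j}=u\eps U_{t,j}$. By Lemma \ref{lem:subg} with $z=v_t/K$, the variables
\[
Z_{t,j}:=u\big\{2h_j(X_t)\eta(X_t)v_t-\eps U_{t,j}\big\}
\]
satisfy $\E[e^{Z_{t,j}}\mid\mathcal G_{t-1}]\le1$. Lemma \ref{lem:select} at lag $1$, together with \eqref{eq:loss}, yields
\begin{equation}\label{eq:step1}
(1-\eps)\widehat R\le\E[Q_T(g_{\jh})-Q_T(f_0)]+\frac{\E[\ell_{\jh}]}{uT}.
\end{equation}

\underline{Step 2} (Bounding the generalization error) Let $\mathcal H_t$ be generated by $X_1,\dots,X_t$, and trivial for $t\le0$. Put
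\[
\mu_{t,j}:=\E[U_{t,j}],\qquad D_t:=\max_j\big(\mu_{t,j}-\E[U_{t,j}\mid\mathcal H_{t-a}]\big).
\]
Lemma \ref{lem:beta} gives $\E[D_t]\le4F^2\beta(a)$. For $0\le x\le\eps$ we have $e^{-x}\le1-x+x^2\le1-(1-\eps)x$. As $uU_{t,j}\le\eps$, it follows that
\[
\E[e^{-uU_{t,j}}\mid\mathcal H_{t-a}]\le1-u(1-\eps)\E[U_{t,j}\mid\mathcal H_{t-a}]\le\exp\{-u(1-\eps)(\mu_{t,j}-D_t)\}.
\]
Hence Lemma \ref{lem:select} applies at lag $a$ to the bounded $\mathcal H_t$-measurable variables
\[
Z_{t,j}:=u\big\{(1-\eps)(\mu_{t,j}-D_t)-U_{t,j}\big\}.
\]
Since $T^{-1}\sum_t\mu_{t,j}=\int h_j^2\,d\Pi$ and $D_t$ does not depend on $j$, we get
\begin{equation}\label{eq:step2}
(1-\eps)R(g_{\jh},f_0)\le\widehat R+\frac{a\E[\ell_{\jh}]}{uT}+4F^2\beta(a).
\end{equation}

\underline{Step 3} (Conclusion) Multiplying \eqref{eq:step2} by $1-\eps$ and inserting \eqref{eq:step1} proves the claim with $g_{\jh}$ in place of $\fh$ and without the $\delta$ term. Now $|(\fh-f_0)^2-h_{\jh}^2|\le4F\delta$ everywhere and $\E|v_t|\le1$. So passing from $g_{\jh}$ to $\fh$ changes the generalization error by at most $4F\delta$, and the mean of \eqref{eq:loss} by at most $(4F+2C_\eta)\delta$. \qed

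\subsection{Proof of Lemma \ref{lem:code}}
Adding neurons whose parameters are all zero changes neither $f$ nor $s_\tau(f)$. We may therefore suppose that every hidden layer has width $N$. Write $n:=N+1$. A network then has at most $p:=(d+1)(L+1)n^2$ parameters.

\underline{Step 1} (Counting) Put $\zeta:=\tau(2C_\sigma)^{-L}$ and $H:=\log(4LpB/\zeta)$. List the networks of depth at most $L$ with parameters in $\zeta\mathbb Z\cap[-B,B]$, counting those whose parameters are all zero as a single entry. To a listed network $\widetilde f$ assign
\[
g:=\big((-F)\vee(\widetilde f\wedge F)\big)\mathbf 1_{[0,1]^d},\qquad\ell:=\log2+H|\theta(\widetilde f)|_0.
\]
For $k\ge1$, at most $L(2pB/\zeta)^k\le(e^H/2)^k$ entries have exactly $k$ nonzero parameters. Thus $\sum e^{-\ell}\le\frac12\sum_{k\ge0}2^{-k}=1$, and we have a code. Since $LpB\le(d+1)\Lambda^2$ and $1\le L\le\log_2\Lambda$, the number $H$ is at most a constant times $\log(\Lambda/\tau)$.

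\underline{Step 2} (Rounding) Fix $f\in\F_\sigma(L,N,B,F)$ of depth $l$, and let $s:=s_\tau(f)$. Truncation at $\pm F$ does not increase the distance to $f$. It therefore suffices to find a listed network $\widetilde f$ with
\begin{equation}\label{eq:goal}
\|f-\widetilde f\|_\infty\le C_\sigma^2(d+2)\Lambda\tau,\qquad|\theta(\widetilde f)|_0\le2C_\sigma^2(d+5)s.
\end{equation}
Let $M_k:=(W_k,\mathbf b_k)$ and $P:=\prod_{k=2}^l(1+C_\sigma|M_k|)$.

Suppose first that $P\le(nB)^{l-1}$. Set to zero the parameters of absolute value at most $\tau$, and round the others towards zero to $\zeta\mathbb Z$. At most $s$ parameters remain nonzero, and Lemma \ref{lem:pert} with $\gamma=\tau$ gives \eqref{eq:goal}.

Suppose now that $P>(nB)^{l-1}$, so that $l\ge2$. Round all parameters towards zero to $\zeta\mathbb Z$. As $|M_k|\le nB$ for $2\le k\le l$, we have $P\le(2C_\sigma nB)^{l-1}$. Hence Lemma \ref{lem:pert} with $\gamma=\zeta$ gives the first bound in \eqref{eq:goal}. For the second, the inequalities between the geometric, arithmetic and quadratic means give
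\[
1+NB\le nB<P^{1/(l-1)}\le1+C_\sigma\Big(\frac1{l-1}\sum_{k=2}^l|M_k|^2\Big)^{1/2}.
\]
Separating the entries above and below the threshold $\tau$, we find
\[
\frac{(l-1)N^2B^2}{C_\sigma^2}\le\sum_{k=2}^l|M_k|^2\le sB^2+2(l-1)N^2\tau^2.
\]
Since $2\tau^2\le B^2/(2C_\sigma^2)$, this implies $(l-1)N^2\le2C_\sigma^2s$. The total number of parameters is therefore
\[
N(d+1)+(l-1)Nn+n\le(d+5)(l-1)N^2\le2C_\sigma^2(d+5)s,
\]
which proves \eqref{eq:goal}. \qed

\begin{remark}
The second case is needed only because the hypothesis on $\tau_T$ does not involve $C_\sigma$. If the threshold were smaller by the factor $(2C_\sigma)^{L}$, the small parameters could always be deleted.
\end{remark}

\section{Technical tools}\label{app:tools}

In the first two lemmas, $j$ ranges over a finite ordered set.

\begin{lemma}\label{lem:select}
Let $a\ge1$ be an integer, $\{\mathcal H_t\}_{t=1-a}^T$ a filtration, and $\sum_je^{-\ell_j}\le1$. For $1\le t\le T$, let $Z_{t,j}$ be integrable and $\mathcal H_t$-measurable with $\E[e^{Z_{t,j}}\mid\mathcal H_{t-a}]\le1$. Then $\E[\sum_{t=1}^TZ_{t,\jh}]\le a\E[\ell_{\jh}]$ for every random index $\jh$.
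\end{lemma}

\begin{proof}
Let $S_j$ be the sum of $Z_{t,j}$ over the $t$ in one residue class modulo $a$. Conditioning successively, starting from the last term, gives $\E[e^{S_j}]\le1$. Since $x\le e^x-1$,
\[
\E[S_{\jh}-\ell_{\jh}]\le\sum_j\E[e^{S_j-\ell_j}]-1\le0.
\]
Sum over the $a$ residue classes.
\end{proof}

The next lemma is a finite form of the classical description of $\beta$ by conditional probabilities \citep{VoRo59}.

\begin{lemma}\label{lem:beta}
If the $U_j$ are $\mathcal B$-measurable with values in $[0,b]$, then
\[
\E\Big[\max_j\big(\E[U_j]-\E[U_j\mid\mathcal A]\big)\Big]\le b\,\beta(\mathcal A,\mathcal B).
\]
\end{lemma}

\begin{proof}
Let $A_j\in\mathcal A$ be the event that the maximum is first attained at $j$. The left-hand side equals
\[
\int_0^b\sum_j\big\{\Prob(A_j)\Prob(U_j>x)-\Prob(A_j\cap\{U_j>x\})\big\}\,dx.
\]
Fix $x$, and let $\{B_i\}\subset\mathcal B$ be the partition generated by the events $\{U_j>x\}$. The integrand is a sum of some of the numbers $\Prob(A_j)\Prob(B_i)-\Prob(A_j\cap B_i)$. All these numbers together sum to zero. The integrand is therefore at most half the sum of their absolute values, which is at most $\beta(\mathcal A,\mathcal B)$.
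\end{proof}

The following is standard; we repeat the argument of \citet[Proposition 2.5.2]{Ve18} conditionally.

\begin{lemma}\label{lem:subg}
If $\E[z\mid\mathcal A]=0$ and $\E[e^{z^2}\mid\mathcal A]\le2$, then $\E[e^{wz}\mid\mathcal A]\le e^{w^2}$ for every bounded $\mathcal A$-measurable $w$.
\end{lemma}

\begin{proof}
On $\{|w|\le1\}$, the inequality $e^x\le x+e^{x^2}$ and Jensen's inequality give the bound $2^{w^2}$. On $\{|w|>1\}$, the inequality $wz\le(w^2+z^2)/2$ and Jensen's inequality give the bound $\sqrt2\,e^{w^2/2}\le e^{w^2}$.
\end{proof}

The last lemma is the usual layer-by-layer perturbation estimate (cf.\ \citealp{NBS18,Sc20,OhKi22}), written with Frobenius norms.

\begin{lemma}\label{lem:pert}
Let $f$ and $\widetilde f$ be networks of depth $l$ whose hidden layers all have width $N$, and let $n=N+1$ and $B\ge1$. Suppose that $|\theta_i(\widetilde f)|\le|\theta_i(f)|\le B$ and $|\theta_i(f)-\theta_i(\widetilde f)|\le\gamma$ for all $i$. Let $M_k=(W_k,\mathbf b_k)$ be the layers of $f$. Then
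\[
\|f-\widetilde f\|_\infty\le C_\sigma^2(d+2)(l+1)(nB)^2\,\gamma\prod_{k=2}^l(1+C_\sigma|M_k|).
\]
\end{lemma}

\begin{proof}
Fix $x\in[0,1]^d$ and define the column vectors $z_0=(x,1)$ and $z_k=(\sigma(M_kz_{k-1}),1)$, so that $f(x)=M_{l+1}z_l$. Define $\widetilde z_k$ in the same way from $\widetilde f$. Put $e_k:=|z_k-\widetilde z_k|$, $A:=C_\sigma(d+2)$ and $P_k:=\prod_{i=2}^k(1+C_\sigma|M_i|)$.

Each row of $M_1$ has $d+1$ entries, so $|\widetilde z_1|\le A\sqrt nB$ and $e_1\le A\sqrt n\gamma$. For $2\le k\le l$, we have $|\widetilde M_k|\le|M_k|$ and $|M_k-\widetilde M_k|\le n\gamma$, whence
\[
|\widetilde z_k|\le C_\sigma\sqrt n+C_\sigma|M_k||\widetilde z_{k-1}|,\qquad e_k\le C_\sigma|M_k|e_{k-1}+C_\sigma n\gamma|\widetilde z_{k-1}|.
\]
By induction, $|\widetilde z_k|\le A\sqrt nBP_k$ and $e_k\le kC_\sigma An^{3/2}B\gamma P_k$. Finally, $M_{l+1}$ has $n$ entries, so
\[
|f(x)-\widetilde f(x)|\le\sqrt nBe_l+\sqrt n\gamma|\widetilde z_l|\le(l+1)C_\sigma A(nB)^2\gamma P_l.\qedhere
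\]
\end{proof}

\end{document}
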